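\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption}{Assumption A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

\title[Quantitative isoperimetric inequalities]
{Sharp quantitative isoperimetric inequalities for minimal submanifolds in $\R^N$}
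\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the sharp isoperimetric inequality for submanifolds of Euclidean space is stable, with optimal exponents, in every dimension and in codimension at most four. The deficit of a compact immersed submanifold controls its total mean curvature, and it controls the squares of its tilt, height, asymmetry and conormal oscillation relative to a flat ball. The constant depends only on the dimension. No area-minimizing property, curvature bound or topological restriction is assumed. The same estimate holds in arbitrary codimension when the mean square tilt is below a dimensional threshold.

As a consequence, the inequalities of Bonnesen and Chakerian extend, up to an absolute constant, to all connected minimal surfaces in $\R^6$, with any number of boundary components: there is a flat disk $B$ of the same area, with center $x_0$ and radius $R$, such that
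\[
d_{\mathcal H}(M,B)^2+\frac1L\int_{\partial M}|x-x_0-R\nu|^2\,ds\le C\,(L^2-4\pi A).
\]
\end{abstract}
\maketitle

\section{Introduction}

A plane domain of area $A$ and perimeter $L$ satisfies $L^2\ge4\pi A$, and Bonnesen \cite{Bonnesen} showed that the deficit $L^2-4\pi A$ of a convex domain controls the square of its distance from a disk. The first statement has been carried over to minimal submanifolds, and the second to Euclidean domains of every dimension. This paper concerns the problem in which these two developments meet: if a minimal submanifold almost attains equality, how close is it to a flat ball?

For minimal surfaces the inequality goes back to Carleman \cite{Carleman}, who treated disks. Li, Schoen and Yau \cite{LSY} proved it for weakly connected boundaries. In higher dimensions, Allard \cite{Allard} and Michael and Simon \cite{MS} obtained it with a non-sharp constant, and Almgren \cite{Almgren} found the sharp constant for area minimizers. Brendle \cite{Brendle} proved that every compact $n$-dimensional submanifold of codimension at most two satisfies
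\begin{equation}\label{eq:iso}
|\partial M|+\int_M|H|\ge n\,\omega_n^{1/n}|M|^{\frac{n-1}n},
\end{equation}
with equality only for flat balls. Here $\omega_n$ is the volume of the unit ball of $\R^n$. Han and Xu \cite{HanXu} recently extended this theorem to codimension four. Versions for varifolds in codimension two are due to Tsiamis \cite{Tsiamis} and Santilli \cite{Santilli}.

For sets in $\R^n$, the sharp stability estimate was proved by Fusco, Maggi and Pratelli \cite{FMP}, following work of Fuglede \cite{Fuglede}; see \cite{FiMP,CL,HL} for other proofs. Fusco and Julin \cite{FJ} showed that the deficit also controls the oscillation of the normal. For submanifolds, two results come closest to ours. B\"ogelein, Duzaar and Fusco \cite{BDF} proved a quantitative form of Almgren's inequality. Their deficit is computed from the least area spanned by the boundary, so it does not bound from below the deficit of a submanifold which is not minimizing. In dimension two, Chakerian \cite{Chakerian} proved, for minimal surfaces with connected boundary, that
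\begin{equation}\label{eq:chakerian}
L^2-4\pi A\ge\frac{2\pi^2}{L}\int_{\partial M}\Big|x-\frac{L}{2\pi}\nu\Big|^2ds,
\end{equation}
where $\nu$ is the outward conormal and the origin is the centroid of $\partial M$. Fan and Kwong \cite{FK} extended \eqref{eq:chakerian} to weakly connected boundaries, and obtained higher order refinements for connected ones. These arguments rest on Wirtinger's inequality along a closed curve. They are not available for general boundaries or in higher dimensions.

Our aim is to prove a sharp quantitative form of \eqref{eq:iso} with no such restrictions. We are not aware of an earlier estimate of this kind, even for minimal surfaces in $\R^3$ with arbitrary boundary.

To state it, let $M$ be a smooth compact $n$-manifold immersed in $\R^N$, with volume measure $\mu$ and mean curvature vector $H=\Delta_Mx$. Define $R$ by $|M|=\omega_nR^n$, and put
\[
\delta(M)=\frac{|\partial M|+\int_M|H|}{n\omega_nR^{n-1}}-1 .
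\]
Let $B$ be a flat $n$-ball of radius $R$. Place the origin at its center, let $P$ be the $n$-plane containing it, and write $x=(x',z)\in P\times P^\perp$. Let $\mu'$ be the image of $\mu$ under $x'$. We measure the distance from $M$ to $B$ by
\begin{equation}\label{eq:A}
\begin{aligned}
\A(M,B)={}&\frac1{R^{n-1}}\int_{\partial M}\frac{|x-R\nu|^2}{R^2+|x|^2}
+\frac1{R^{n-1}}\int_M|H|\\
&+\frac1{R^n}\int_M\Big(|\nabla z|^2+\min\Big\{1,\frac{|z|^2}{R^2}\Big\}\Big)
+\Big(\frac{\|\mu'-\one_B\|}{R^n}\Big)^2,
\end{aligned}
\end{equation}
where $\|\cdot\|$ is the total variation of a measure on $P$. The first term corresponds to the right side of \eqref{eq:chakerian}. The integral in the second line measures the tilt of the tangent planes and the height of $M$ over $P$. For a domain in $P$, the last term is the square of $R^{-n}|M\triangle B|$, as in the Fraenkel asymmetry.

\begin{theorem}[Sharp stability]\label{thm:main}
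Let $n\ge2$ and $N\le n+4$. For every smooth compact $n$-manifold $M$ immersed in $\R^N$ there is a flat ball $B$ of the same volume such that
\begin{equation}\label{eq:main}
\A(M,B)\le C(n)\,\delta(M).
\end{equation}
\end{theorem}

Each term of \eqref{eq:A} appears with the optimal power (Section~\ref{sec:examples}). The linear control of $\int_M|H|$ improves \eqref{eq:iso} itself: in codimension at most four, there is $c(n)>0$ such that
\[
|\partial M|+\big(1-c(n)\big)\int_M|H|\ge n\,\omega_n^{1/n}|M|^{\frac{n-1}n}.
\]

The codimension enters the proof only in showing that a small deficit forces a small tilt. The rest of the argument gives the following result.

\begin{theorem}[Arbitrary codimension]\label{thm:local}
For each $n\ge2$ there is $\varepsilon(n)>0$ such that the conclusion of Theorem~\ref{thm:main} holds for every $N$, provided that $\int_M|\nabla z|^2\le\varepsilon(n)R^n$ for some $n$-plane $P$. In particular, \eqref{eq:iso} holds for such $M$.
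\end{theorem}

This hypothesis allows $M$ to have arbitrary topology, several sheets and any number of boundary components. We do not remove it when $N>n+4$. Our constants come from compactness arguments and are not explicit.

For minimal surfaces the integral estimate becomes a uniform one. We write $d_{\mathcal H}$ for the Hausdorff distance.

\begin{theorem}[Bonnesen--Chakerian inequality]\label{thm:bonnesen}
Let $M$ be a compact connected minimal surface immersed in $\R^N$, with area $A=\pi R^2$ and boundary length $L$. Suppose that $N\le6$, or that the hypothesis of Theorem~\ref{thm:local} holds. Then there is a flat disk $B$ of radius $R$ such that, with the origin at its center,
\[
d_{\mathcal H}(M,B)^2+\frac1L\int_{\partial M}|x-R\nu|^2\,ds\le C\,(L^2-4\pi A),
\]
where $C$ is an absolute constant.
\end{theorem}

Since $\int_{\partial M}\nu=0$, moving the origin to the centroid of $\partial M$ can only decrease the integral. Also $(L-2\pi R)^2\le L^2-4\pi A$. Thus \eqref{eq:chakerian} holds, up to the value of the constant, with no condition on the boundary.

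The main difficulty is the lack of regularity. A submanifold with small deficit may have many small handles and holes, and replacing it by an area minimizer can increase the deficit. We therefore work on $M$ itself. To prove Theorem~\ref{thm:local}, we project $M$ to $P$ and transport the projected measure to a ball, as Castillon \cite{Castillon} does. To leading order this loses one half of the tilt $\int_M|\nabla z|^2$. We then add a vertical component to the transport field and recover three quarters of the tilt. The gain comes from the gap between the Steklov eigenvalues $1$ and $2$ of the ball, which takes the place of Wirtinger's inequality.

To prove that the tilt is small, we study the Legendre transform $\varphi$ of the solution of Brendle's Neumann problem. It is defined on the fixed unit ball of $\R^N$, however complicated $M$ may be. We show that, as the deficit tends to zero, $\varphi$ converges to a $C^{1,1}$ function whose Hessian is almost everywhere an orthogonal projection of rank $n$. Such a Hessian must be constant, and its range is the required plane.

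The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and lists the results that we use. Section~\ref{sec:tilt} proves Theorem~\ref{thm:local}. Section~\ref{sec:rigidity} treats almost equality in codimension four and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:surfaces} contains the proof of Theorem~\ref{thm:bonnesen} and the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All of our statements are invariant under scaling, so we work under the following normalization.

\begin{assumption}
$M$ is a smooth compact $n$-manifold, $n\ge2$, with possibly empty boundary, immersed in $\R^N$ with position vector $x$, and $|M|=\omega_n$.
\end{assumption}

We do not require $M$ to be connected or orientable. We write $\delta=\delta(M)$, and $C$ denotes constants depending only on $n$. Derivatives on $M$ are denoted by $\nabla$ and Euclidean derivatives by $D$. The orthogonal projection onto $T_pM$ is $\Pi_p$.

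Let $\sigma$ be the sum of $|H|\mu$ and the volume measure of $\partial M$. Extend the conormal by setting $\nu=-H/|H|$ at interior points where $H\ne0$. Then $\sigma(M)=n\omega_n(1+\delta)$, and
\begin{equation}\label{eq:div}
\int_M\Div_MW\,d\mu=\int W\cdot\nu\,d\sigma
\end{equation}
for every Lipschitz map $W:M\to\R^N$.

Given an $n$-plane $P$, write $x=(x',z)$ as before and set
\[
e=|\nabla z|^2=\tfrac12|\Pi_p-\Pi_P|^2\le n,\qquad E=E(P)=\int_Me\,d\mu .
\]
The minimum of $E(P)$ is the sum of the $N-n$ smallest eigenvalues of $\int_M\Pi_p\,d\mu$. A minimizing plane is invariant under this matrix, so it satisfies
\begin{equation}\label{eq:best}
\int_M\nabla z_\alpha\cdot v\,d\mu=0\qquad\text{for all }v\in P\text{ and all coordinates }z_\alpha\text{ of }z.
\end{equation}

Let $J$ be the Jacobian of $x':M\to P$. The form $\Pi_p|_{P\times P}$ has eigenvalues in $[0,1]$, trace $n-e$ and determinant $J^2$. Hence $1-e\le J^2\le1$, which implies
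\begin{equation}\label{eq:J}
n(1-J^{1/n})\le\tfrac12e+C_0e^2,\qquad C_0=C_0(n).
\end{equation}
For a vector field $Y:P\to P$ we also have
\begin{equation}\label{eq:horizontal}
\big|\Div_M(Y(x'))-(\Div Y)(x')\big|\le C|DY|\,e .
\end{equation}

\subsection{Known inequalities}
We use the following four results.

\begin{enumerate}
\item (Michael--Simon \cite{MS}.) For every Lipschitz function $g\ge0$ on $M$,
\begin{equation}\label{eq:MS}
\|g\|_{L^{n/(n-1)}(\mu)}\le C\Big(\int_M|\nabla g|\,d\mu+\int g\,d\sigma\Big).
\end{equation}

\item (Fusco--Julin \cite{FJ}.) If $F\subset\R^n$ has finite perimeter and $|F|=|B_r|$, then after a translation of $F$,
\begin{equation}\label{eq:FJ}
\frac{|F\triangle B_r|^2}{r^{n+1}}+\int_{\partial^*F}\Big|\nu_F-\frac y{|y|}\Big|^2\le C\big(\Per F-\Per B_r\big).
\end{equation}

\item (Brenier \cite{Brenier}, McCann \cite{McCann}.) If $\rho\ge0$ has compact support in $\R^n$ and $\int\rho=\omega_n$, there is a convex function $v$ on $\R^n$ with $|Dv|\le1$ whose Alexandrov Hessian satisfies $\det D^2v=\rho$ almost everywhere on $\{\rho>0\}$.

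\item (Miura \cite{Miura}, building on Topping \cite{Topping}.) A compact connected minimal surface $\Sigma$ immersed in $\R^N$ satisfies, with an absolute constant,
\begin{equation}\label{eq:diam}
\diam\Sigma\le C\,|\partial\Sigma| .
\end{equation}
\end{enumerate}

We also need the standard fact that projection modulo two does not increase perimeter.

\begin{lemma}\label{lem:mod2}
Let $\Omega\subset M$ be a compact domain with piecewise smooth boundary, and let $\widehat\Omega$ be the set of points of $P$ having an odd number of preimages in $\Omega$ under $x'$. Then $|\widehat\Omega|\le\mu(\Omega)$ and $\Per\widehat\Omega\le|\partial\Omega|$.
\end{lemma}

\begin{proof}
The first inequality holds because $J\le1$. For almost every line in $P$, its preimage in $\Omega$ is a compact one-manifold with endpoints on $\partial\Omega$. Along such a line, after modification at finitely many points, $\one_{\widehat\Omega}$ jumps only at images of these endpoints. Integrating over lines, Crofton's formula bounds $\Per\widehat\Omega$ by the volume of $x'(\partial\Omega)$ counted with multiplicity.
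\end{proof}

\section{Stability under a small tilt}\label{sec:tilt}

In this section $M$ satisfies Assumption A and the codimension is arbitrary.

\subsection{Estimates in terms of the tilt and the deficit}
Fix an $n$-plane $P$. For $p\in M$, let $m(p)$ be the number of points of $M$ with the same projection as $p$.

\begin{lemma}\label{lem:transport}
For every smooth map $Z:M\to P^\perp$,
\[
n\int_M\max\{J,mJ^2\}^{1/n}d\mu+\int_M\nabla z\cdot\nabla Z\,d\mu
\le n\omega_n(1+\delta)+\frac12\int|Z|^2d\sigma ,
\]
where the first integrand is taken to be zero on $\{J=0\}$.
\end{lemma}

\begin{proof}
The projection of $\mu|_{\{J>0\}}$ has density $\rho(y)=\sum1/J(p)$, the sum being over the preimages of $y$ with $J(p)>0$. Since $\int\rho\le\omega_n$, there is a convex function $v$ with $|Dv|\le1$ and $\det D^2v\ge\rho$ almost everywhere. Let $v_s$ be its mollifications. The field $W=Dv_s(x')+Z$ satisfies $|W|\le1+\frac12|Z|^2$, and the arithmetic-geometric mean inequality gives
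\[
\Div_MW=\tr\big(D^2v_s\,\Pi_p|_{P\times P}\big)+\nabla z\cdot\nabla Z
\ge n\big(J^2\det D^2v_s\big)^{1/n}+\nabla z\cdot\nabla Z .
\]
As $s\to0$ we have $D^2v_s\to D^2v$ almost everywhere. By Sard's theorem, $\rho(x'(p))\ge\max\{1/J(p),m(p)\}$ for almost every $p$ with $J(p)>0$. The result follows from \eqref{eq:div} and Fatou's lemma.
\end{proof}

Let $M_1=\{m=1\}$ be the single-sheeted part of $M$, and put $U=x'(M_1)$. Set
\[
\kappa=E+\max\{\delta,0\},\qquad q=\frac{2n}{n-1}.
\]
Once an origin is chosen, we let $B$ be the unit ball of $P$ and define
\[
X=\frac{2x'}{1+|x'|^2},\qquad
\sigma_0=(1-X\cdot\nu)\,\sigma=\frac{|x'-\nu|^2}{1+|x'|^2}\,\sigma,\qquad
\bar z=\min\{1,|z|\}.
\]
For a Lipschitz function $g$, formula \eqref{eq:div} gives
\begin{equation}\label{eq:trace-id}
\int g\,d\sigma=\int_M\Div_M(gX)\,d\mu+\int g\,d\sigma_0 .
\end{equation}
Applying \eqref{eq:trace-id} and \eqref{eq:MS} to $g^2$, we obtain
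\begin{equation}\label{eq:trace}
\|g\|_{L^q(\mu)}^2+\int g^2d\sigma\le C\int_M\big(g^2+|g||\nabla g|\big)d\mu+C\int g^2d\sigma_0 .
\end{equation}

\begin{proposition}\label{prop:crude}
There is $\kappa_0(n)>0$ such that, if $\kappa\le\kappa_0$, the origin can be chosen so that
\begin{gather}
\omega_n-|U|=\int_M(1-J\one_{M_1})\,d\mu=\|\mu'-\one_U\|\le C\kappa,\qquad|U\triangle B|^2\le C\kappa,\label{eq:a}\\
\int_M|H|\,d\mu+\sigma_0(M)\le C\kappa,\label{eq:b}\\
\|\bar z\|^2_{L^q(\mu)}+\int\bar z^2d\sigma\le C\kappa.\label{eq:c}
\end{gather}
In particular, $\A(M,B)\le C\kappa$.
\end{proposition}

\begin{proof}
\emph{Step 1: the projection.} The first integrand in Lemma~\ref{lem:transport} is at least $1-e$ on $M_1$ and at least $2^{1/n}(1-e)$ elsewhere. Taking $Z=0$, we get
\begin{equation}\label{eq:sheets}
(2^{1/n}-1)\,\mu(M\setminus M_1)\le\omega_n\delta+2E .
\end{equation}
Since $|U|=\int_{M_1}J$, $1-J\le e$ and $\mu'\ge\one_U$, the first part of \eqref{eq:a} follows.

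Let $F=\widehat M\supset U$, and define $r$ by $|F|=\omega_nr^n$. Then $1-C\kappa\le r\le1$, and by Lemma~\ref{lem:mod2},
\[
n\omega_nr^{n-1}\le\Per F\le|\partial M|=n\omega_n(1+\delta)-\int_M|H|\,d\mu .
\]
Hence $\int_M|H|\le C\kappa$ and $\Per F-\Per B_r\le C\kappa$. Choose the origin of $P$ as in \eqref{eq:FJ}. This gives the second part of \eqref{eq:a}.

\emph{Step 2: the conormal.} The divergence theorem for $y/|y|$ gives
\[
\int_F\frac{n-1}{|y|}\,dy=\Per F-\frac12\int_{\partial^*F}\Big|\nu_F-\frac y{|y|}\Big|^2\ge\int_{B_r}\frac{n-1}{|y|}\,dy-C\kappa .
\]
As $|F|=|B_r|$, this says that $\int_{F\triangle B_r}\big||y|^{-1}-r^{-1}\big|\,dy\le C\kappa$. On $P$, the function $\Div X$ is radial, bounded and Lipschitz. It therefore differs from its value on $\partial B_r$ by at most $C\big||y|^{-1}-r^{-1}\big|$. Using also \eqref{eq:horizontal} and $\|\mu'-\one_F\|\le C\kappa$, we find
\[
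\int_M\Div_MX\,d\mu\ge\int_F\Div X-C\kappa\ge\int_{B_r}\Div X-C\kappa\ge n\omega_n-C\kappa .
\]
Now \eqref{eq:trace-id} with $g=1$ completes the proof of \eqref{eq:b}.

\emph{Step 3: the height.} We first show that $M$ has no cheap cuts, by a concavity argument similar to one in \cite{FiMP}. Let $g$ be smooth, and let $t$ be a regular value of $g$ and of $g|_{\partial M}$. Put $\Omega_+=\{g\ge t\}$ and $\Omega_-=\{g\le t\}$, and suppose $\mu(\Omega_+)\le\omega_n/2$. By \eqref{eq:a}, $|\widehat\Omega_\pm|\ge\mu(\Omega_\pm)-C\kappa$. Lemma~\ref{lem:mod2} and the isoperimetric inequality in $P$ give
\[
|\partial M|+2\,|\{g=t\}|=|\partial\Omega_+|+|\partial\Omega_-|\ge 2^{1/n}n|\widehat\Omega_+|+n|\widehat\Omega_-| ,
\]
and so $\mu(\Omega_+)\le C(|\{g=t\}|+\kappa)$. Suppose that $|g|\le1$, and let $g_0$ be a median of $g$. Applying the last estimate to $\pm g$ and using the coarea formula, we get $\int(g-g_0)^2\le C\int|g-g_0||\nabla g|+C\kappa$. Therefore
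\[
\int_M(g-g_0)^2d\mu\le C\int_M|\nabla g|^2d\mu+C\kappa .
\]
Apply this to $\cos(\theta\cdot z)$ and $\sin(\theta\cdot z)$, and average over a standard Gaussian vector $\theta\in P^\perp$. The result is
\[
\int_M\int_M\Big(1-\exp\big(-\tfrac12|z(p)-z(p')|^2\big)\Big)\,d\mu(p)\,d\mu(p')\le C\kappa .
\]
Taking a suitable point $z(p')$ as the origin of $P^\perp$, we obtain $\int_M\bar z^2d\mu\le C\kappa$. Then \eqref{eq:c} follows from \eqref{eq:trace} and \eqref{eq:b}.

Finally,
\[
\frac{|x-\nu|^2}{1+|x|^2}\le2\,\frac{|x'-\nu|^2}{1+|x'|^2}+2\bar z^2 ,
\]
so \eqref{eq:a}--\eqref{eq:c} bound every term of $\A(M,B)$.
\end{proof}

\subsection{The deficit controls the tilt}
It remains to remove $E$ from the right side of these estimates. We do this by blowing up the height function, as in the regularity theory of \cite{Allard}. Here we have no Lipschitz approximation, and the tilt may concentrate on small sets. The test field is chosen so that such concentration works in our favor.

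\begin{proposition}\label{prop:tilt}
There is $\varepsilon(n)>0$ such that, if $P$ minimizes $E$ and $E\le\varepsilon(n)$, then $E\le C\delta$.
\end{proposition}

\begin{proof}
Otherwise there are $M_j\subset\R^{N_j}$ and minimizing planes, which we identify with $\R^n$, such that $E_j\to0$ and $\delta_j<E_j/j$. By \eqref{eq:sheets}, $E_j>0$. We have $\kappa_j\le2E_j$, and we choose the origins by Proposition~\ref{prop:crude}. We omit the index $j$ where this causes no confusion.

\emph{Step 1: reduction to one coordinate.} Let $\chi:\R\to[0,1]$ be a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\eta=E^{1/(4n)}$ and $w=\chi(|z|/\eta)z$. By \eqref{eq:c},
\[
\mu\{|z|>\eta\}\le C(E/\eta^2)^{\frac n{n-1}}=CE^{\frac{2n-1}{2n-2}}=o(E).
\]
Since $|w|\le\min\{|z|,2\eta\}$ and $|\nabla w|\le C$, it follows from this, \eqref{eq:b} and \eqref{eq:c} that
\begin{equation}\label{eq:w}
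\int_M|w|^2d\mu\le CE,\qquad\int_M|\nabla z-\nabla w|^2d\mu+\int|w|^2d\sigma_0=o(E).
\end{equation}
Let $S=\{e>\sqrt E\}$. Then $\mu(S)\to0$ and $\int_Me^2\le E^{3/2}+n\int_Se$. For each coordinate $z_\alpha$ put
\[
E_\alpha=\int_M|\nabla z_\alpha|^2d\mu,\qquad
\Lambda_\alpha=\sup_{Z\in C^\infty(M)}\Big(\int_M\nabla z_\alpha\cdot\nabla Z\,d\mu-\frac12\int Z^2d\sigma\Big)\ge0 .
\]
With $K=nC_0$, Lemma~\ref{lem:transport} and \eqref{eq:J} give
\begin{equation}\label{eq:sum}
\sum_\alpha\Big(\Lambda_\alpha-\frac12E_\alpha-K\int_S|\nabla z_\alpha|^2d\mu\Big)\le o(E).
\end{equation}
Choose $\alpha$ at random with probability $E_\alpha/E$. The summand in \eqref{eq:sum}, divided by $E_\alpha$, is at least $-K-\frac12$ and has mean at most $o(1)$. Thus it is at most $\frac18$ with probability at least $c(n)>0$. Markov's inequality applied to \eqref{eq:w} now provides an index $\alpha=\alpha_j$ for which the functions $\zeta_j=z_\alpha/\sqrt{E_\alpha}$ and $f_j=w_\alpha/\sqrt{E_\alpha}$ satisfy
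\begin{equation}\label{eq:fj}
\int_M|\nabla\zeta_j|^2d\mu=1,\qquad\int_Mf_j^2d\mu\le C,\qquad
\int_M|\nabla\zeta_j-\nabla f_j|^2d\mu+\int f_j^2d\sigma_0\to0,
\end{equation}
and, for every smooth function $Z$,
\begin{equation}\label{eq:test}
\int_M\nabla\zeta_j\cdot\nabla Z\,d\mu-\frac12\int Z^2d\sigma\le\frac58+K\int_S|\nabla\zeta_j|^2d\mu .
\end{equation}
By \eqref{eq:trace}, the $f_j$ are bounded in $L^q(\mu)$ and in $L^2(\sigma)$.

\emph{Step 2: the limit function.} By \eqref{eq:a}, $\mu'\to\one_B$ in total variation. Hence \eqref{eq:trace-id}, \eqref{eq:horizontal} and \eqref{eq:b} imply
\begin{equation}\label{eq:sigma}
\int\phi(x')\,d\sigma\to\int_B\Div(\phi X)=\int_{\partial B}\phi
\end{equation}
for every smooth $\phi$ on $\R^n$ which is bounded together with its gradient.

Let $\tilde f_j$ be the function on $U_j$ corresponding to $f_j|_{M_1}$, extended by zero to $\R^n$. For $k>0$ consider
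\[
\int_0^k\one_{\widehat{\{f_j\ge t\}}}\,dt .
\]
This function equals $\min\{k,\tilde f_j^+\}$ on $U_j$. By Lemma~\ref{lem:mod2} and the coarea formula, its total variation is at most $\int_M|\nabla f_j|+k|\partial M|$. The same holds for $-f_j$. Since $|U_j\triangle B|\to0$, each truncation of the sequence $\tilde f_j$ is precompact in $L^1(\R^n)$. The sequence is also bounded in $L^q$, with $q>2$. Along a subsequence it therefore converges in $L^2(\R^n)$ to a function $f$ vanishing outside $B$. By \eqref{eq:a} and the $L^q(\mu)$ bound, for every bounded continuous $h$ on $\R^n$,
\begin{equation}\label{eq:strong}
\int_Mf_j\,h(x')\,d\mu\to\int_Bfh,\qquad\int_M\big(f_j-h(x')\big)^2d\mu\to\int_B(f-h)^2 .
\end{equation}

Along a further subsequence, there is $V\in L^2(B;\R^n)$ with $\|V\|_{L^2}\le1$ such that
\begin{equation}\label{eq:weak}
\int_M\nabla f_j\cdot Y(x')\,d\mu\to\int_BV\cdot Y
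\end{equation}
for all bounded continuous $Y:\R^n\to\R^n$. Let $Y\in C_c^\infty(B;\R^n)$ and apply \eqref{eq:div} to $f_jY(x')$. The right side tends to zero by \eqref{eq:sigma} and the $L^2(\sigma)$ bound. Thus $\int_B(V\cdot Y+f\Div Y)=0$. In other words, $f\in H^1(B)$, $Df=V$, and
\[
a:=\int_B|Df|^2\le1 .
\]
By \eqref{eq:best} and \eqref{eq:weak}, $\int_{\partial B}f\,y=\int_BDf=0$. So the trace of $f$ contains no spherical harmonics of degree one. A homogeneous harmonic polynomial $\psi$ of degree $k$ satisfies $\int_B|D\psi|^2=k\int_{\partial B}\psi^2$. If $b$ denotes the mean of $f$ on $\partial B$, Dirichlet's principle therefore gives
\begin{equation}\label{eq:steklov}
\int_{\partial B}(f-b)^2\le\frac a2\le\frac12 .
\end{equation}

\emph{Step 3: the test function.} For $h\in C_c^\infty(\R^n)$ put $g_j=f_j-h(x')$, and use
\[
Z=h(x')-b+(K+1)g_j
\]
in \eqref{eq:test}. We first let $j\to\infty$, and then let $h\to f$ in $H^1(B)$. In this iterated limit, \eqref{eq:fj} and \eqref{eq:weak} give
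\[
\int_M\nabla\zeta_j\cdot\nabla Z\,d\mu\to a+(K+1)(1-a),\qquad\int_M|\nabla g_j|^2d\mu\to1-a .
\]
By \eqref{eq:trace}, \eqref{eq:fj} and \eqref{eq:strong}, $\int g_j^2d\sigma\to0$. Hence $\int Z^2d\sigma\to\int_{\partial B}(f-b)^2$ by \eqref{eq:sigma}. Finally, since $\mu(S)\to0$, for fixed $h$ we have $\int_S|\nabla\zeta_j|^2\le\int_M|\nabla g_j|^2+o(1)$. Thus \eqref{eq:test} yields
\[
a+(K+1)(1-a)-\frac12\int_{\partial B}(f-b)^2\le\frac58+K(1-a).
\]
Together with \eqref{eq:steklov} this gives $\frac34\le\frac58$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $R=1$ and that $P$ minimizes $E$. By Proposition~\ref{prop:tilt}, $\delta\ge0$ and $\kappa\le C\delta$. If $\kappa\le\kappa_0$, we apply Proposition~\ref{prop:crude}. Otherwise $\delta\ge c(n)>0$, and \eqref{eq:main} follows from the bound $\A(M,B)\le C(1+\delta)$, which holds for every flat unit ball $B$.
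\end{proof}

\section{Almost equality in codimension four}\label{sec:rigidity}

We now prove that the hypothesis of Theorem~\ref{thm:local} is automatic when the deficit is small and the codimension is four.

\begin{theorem}\label{thm:flat}
Let $M_j\subset\R^{n+4}$ be connected and satisfy Assumption A. If $\delta(M_j)\to0$, then along a subsequence there is an $n$-plane $P$ such that $\int_{M_j}|\Pi_p-\Pi_P|^2d\mu\to0$.
\end{theorem}

\subsection{The contact map}
Let $N=n+4$, let $M$ be connected and satisfy Assumption A, and put $\lambda=1+\delta$. Following Cabr\'e \cite{Cabre} and Brendle \cite{Brendle}, let $u\in C^2(M)$ solve
\[
\Delta_Mu=n\lambda-|H|\ \text{ in }M,\qquad\partial_\nu u=1\ \text{ on }\partial M .
\]
The compatibility condition holds by the definition of $\delta$, and Schauder theory applies because $|H|$ is Lipschitz. Let $\B$ be the open unit ball of $\R^N$. For an interior point $p$ and a vector $y$ normal to $M$ at $p$, put
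\[
\Phi(p,y)=\nabla u(p)+y,\qquad Q(p,y)=\nabla^2u(p)-y\cdot\mathrm{II}(p),
\]
where $\mathrm{II}=\nabla^2x$. Let $\N=\Phi^{-1}(\B)$, with the measure $dy\,d\mu$. For $\tau\ge0$ let $\N_\tau\subset\N$ be the set where $Q+\tau I\ge0$.

\begin{lemma}\label{lem:contact}
Let $\tau\ge0$ and $\zeta\in\R^N$.
\begin{enumerate}
\item If $u+\frac\tau2|x|^2-\zeta\cdot x$ has a local minimum at $p$, and $\xi=\zeta-\tau x(p)$ lies in $\B$, then $\xi=\Phi(p,y)$ for some $(p,y)\in\N_\tau$.
\item On $\N_\tau$, the Jacobian of $\Phi+\tau x$ equals $\det(Q+\tau I)$ and is at most $(\lambda+\tau)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ were on $\partial M$, the outward derivative there would be $1-\xi\cdot\nu>0$, which is impossible at a local minimum. So $p$ is interior, and (1) follows from the first and second derivative tests. With respect to the tangent and normal directions, the differential of $\Phi+\tau x$ is block triangular, with diagonal blocks $Q+\tau I$ and $I$. Since $|y|<1$, we have $\tr Q=n\lambda-|H|-y\cdot H\le n\lambda$. The arithmetic-geometric mean inequality gives (2).
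\end{proof}

Define the convex function
\[
\varphi(\xi)=\max_M(\xi\cdot x-u),\qquad\text{and set}\qquad w_\xi=u-\xi\cdot x+\varphi(\xi)\ge0 .
\]
If $w_\xi(p)=0$, then $x(p)\in\partial\varphi(\xi)$. Let $\vartheta(p)$ be the number of points at which $(x,u)$ takes the same value as at $p$. This number is finite, as $x$ is an immersion. Define $f:\N\to[0,1]$ by
\[
f(p,y)=\frac{\det Q(p,y)}{\lambda^n\vartheta(p)}\quad\text{if }w_{\Phi(p,y)}(p)=0,\qquad f(p,y)=0\quad\text{otherwise}.
\]
If $\varphi$ is differentiable at $\xi$, the zeros of $w_\xi$ form a single fiber of $(x,u)$. The area formula therefore gives
\begin{equation}\label{eq:area}
\int_\B g(\xi)\,d\xi=\lambda^n\int_\N g(\Phi)\,f\,dy\,d\mu
\end{equation}
for bounded Borel functions $g$. This identity is due to Han and Xu \cite{HanXu}, as is the idea of differentiating it in the radial variable using the convexity of the fibers. We need the following variant of their radial lemma, which gives a quantitative conclusion.

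\begin{lemma}\label{lem:convex}
Let $K\subset\R^4$ be compact and convex, and let $a(s)$ be the fraction of the sphere $\{|y|=s\}$ which lies in $K$. Then $s(1-a(s))$ is nondecreasing.
\end{lemma}

\begin{proof}
If $K$ is empty or contains $0$, then $a$ is nonincreasing. Otherwise let $y_0$ be the point of $K$ nearest to $0$. Then $y\cdot y_0\ge|y_0|^2$ on $K$, so $a\le\frac12$.

Use polar coordinates $(\alpha,v)\in[0,\frac\pi2)\times\Sph^2$ on the hemisphere centered at $y_0/|y_0|$. Fix $v$, and let $\rho(\alpha)$ be the distance at which the ray $(\alpha,v)$ first meets $K$. Suppose that $\alpha_1<\alpha_2$ and $\rho(\alpha_2)<\infty$. The segment from $y_0$ to the first point of $K$ on the ray $\alpha_2$ crosses the ray $\alpha_1$, and $y\cdot y_0$ is nondecreasing along it. Hence
\[
\rho(\alpha_1)\cos\alpha_1\le\rho(\alpha_2)\cos\alpha_2 .
\]
If both $\rho(\alpha_i)$ lie in $(s_1,s_2]$, it follows that $\int_{\alpha_1}^{\alpha_2}\tan\alpha\,d\alpha\le\log(s_2/s_1)$. A direction which is counted in $a(s_2)$ but not in $a(s_1)$ has $\rho\in(s_1,s_2]$. Since $\sin^2\alpha\le\frac12\tan\alpha$, we conclude that
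\[
a(s_2)-a(s_1)\le\frac{|\Sph^2|}{2|\Sph^3|}\log\frac{s_2}{s_1}=\frac1\pi\log\frac{s_2}{s_1}\le\big(1-a(s_2)\big)\Big(\frac{s_2}{s_1}-1\Big).
\]
This is the assertion.
\end{proof}

Let $\G$ be the set of $\xi\in\B$ which have exactly one preimage in $\N_0$ under $\Phi$. By Lemma~\ref{lem:contact}, $w_\xi$ has only one local minimum point when $\xi\in\G$.

\begin{proposition}\label{prop:full}
We have $\delta\ge0$, and
\begin{gather}
\mu\{|\nabla u|^2<t\}\ge\lambda^{-n}\omega_nt^{n/2}\qquad(0<t\le1),\label{eq:distribution}\\
\int_\N(1-f)\,dy\,d\mu\le C\delta .\label{eq:full}
\end{gather}
If $\delta\le1$, then for every Borel set $S\subset\B$,
\begin{equation}\label{eq:preimage}
|\Phi^{-1}(S)|\le|S|+C\delta,\qquad\text{and}\qquad|\B\setminus\G|\le C\delta .
\end{equation}
\end{proposition}

\begin{proof}
Put $\beta=|\nabla u|^2$, and let $a_p(s)$ be the average of $f(p,\cdot)$ over $\{|y|=s\}$. For $0<t<1$ set
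\[
G(t)=\int_{\{\beta<t\}}(t-\beta)\Big(1-a_p\big(\sqrt{t-\beta}\big)\Big)d\mu\ge0 .
\]
For fixed $p$, the condition $w_{\Phi(p,y)}(p)=0$ defines a closed convex set of vectors $y$, on which $Q\ge0$ and $(\det Q)^{1/n}$ is concave. Hence Lemma~\ref{lem:convex} applies to the closures of the superlevel sets of $f(p,\cdot)$, and $s(1-a_p(s))$ is nondecreasing for $s^2<1-\beta$. Since $\sqrt{1-\beta/t}$ is also nondecreasing, so is $G(t)/\sqrt t$.

Now use radial functions $g$ in \eqref{eq:area}. As $|\Sph^3|=2\pi^2$ and $|\Sph^{n+3}|=4\pi^2\omega_n/(n+2)$, we obtain for almost every $t$
\[
G(t)=\int_M(t-\beta)_+\,d\mu-\frac{2\omega_n}{(n+2)\lambda^n}\,t^{\frac n2+1}.
\]
The right side is Lipschitz. By the monotonicity of $G(t)/\sqrt t$, the identity holds for all $t\in(0,1)$, and for almost every $t$,
\[
0\le G(t)\le2tG'(t)=2t\big(\mu\{\beta<t\}-\lambda^{-n}\omega_nt^{n/2}\big).
\]
This proves \eqref{eq:distribution}. Letting $t\to1$, we get $\lambda\ge1$ and $\sup G\le2\omega_n(1-\lambda^{-n})\le C\delta$. The left side of \eqref{eq:full} equals $\pi^2\int_0^1G\,dt$, so \eqref{eq:full} follows.

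The first estimate in \eqref{eq:preimage} is a consequence of \eqref{eq:area} and \eqref{eq:full}. Every $\xi\in\B$ has at least one preimage in $\N_0$. By Lemma~\ref{lem:contact}, the number of these preimages has integral at most $\lambda^n|\N|\le|\B|+C\delta$. This gives the second estimate.
\end{proof}

\subsection{A Lipschitz estimate at positive scales}
Proposition~\ref{prop:full} shows that $Q$ is close to the identity on most of $\N$. By itself this does not rule out jumps of $D\varphi$, which would correspond to distant pieces of $M$. We exclude them by sliding paraboloids, in the manner of Savin \cite{Savin}, and by counting local minima.

\begin{lemma}\label{lem:lipschitz}
There is $C_1=C_1(n)\ge1$ with the following property. Suppose that $B_{2r}(\xi_0)\subset\B$, $\delta\le r^N$ and $w_{\xi_0}(p_0)=0$. If $\xi\in\G$, $|\xi-\xi_0|<r/C_1$ and $w_\xi(p)=0$, then $|x(p)-x(p_0)|\le C_1r$.
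\end{lemma}

\begin{proof}
Write $w=w_{\xi_0}$. Let $p_1$ be any point with $w(p_1)\le r^2$, and put $x_1=x(p_1)$. For $|v|<r$, a minimum point of $w+\frac12|x-x_1-v|^2$ satisfies $|x-x_1-v|<2r$, by comparison with $p_1$. By Lemma~\ref{lem:contact} with $\tau=1$, the image under $\Phi+x$ of the set
\[
\big\{(p,y)\in\N_1:\ \Phi(p,y)\in B_{2r}(\xi_0),\ |x(p)-x_1|<3r\big\}
\]
contains $B_r(\xi_0+x_1)$. Since $\lambda\le2$, this set has measure at least $3^{-n}\omega_Nr^N$. Points $x_1$ at mutual distance at least $6r$ give disjoint sets, while $|\Phi^{-1}(B_{2r}(\xi_0))|\le Cr^N$ by \eqref{eq:preimage}. Hence a $6r$-separated subset of $x(\{w\le r^2\})$ has at most $k(n)$ points.

Let $\Omega$ be the component of $\{w<r^2\}$ containing $p_0$. By connectedness, $|x-x(p_0)|\le C_1r$ on $\overline\Omega$, where $C_1=6k(n)$. The function
\[
w-(\xi-\xi_0)\cdot(x-x(p_0))
\]
vanishes at $p_0$ and is positive on $\overline\Omega\setminus\Omega$, where $w=r^2$. So it has a local minimum in $\Omega$. It differs from $w_\xi$ by a constant, and $p$ is the only local minimum point of $w_\xi$. Thus $p\in\Omega$.
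\end{proof}

\subsection{The limit of the Legendre transforms}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
For $\xi\in\B$ choose a zero $p_j(\xi)\in M_j$ of $w_\xi$, and put $T_j(\xi)=x(p_j(\xi))\in\partial\varphi_j(\xi)$. Translating $M_j$ does not change $u$, $\Phi$ or $Q$, so we may assume that $T_j(0)=0$.

\emph{Step 1: compactness.} Fix $r>0$. Suppose that $\xi_0,\xi_1\in\B$ have distance at least $2r$ from $\partial\B$, and that $|\xi_0-\xi_1|\le r/(2C_1)$. For $j$ large in terms of $r$, \eqref{eq:preimage} provides a point of $\G_j$ within distance less than $r/C_1$ of both. By Lemma~\ref{lem:lipschitz},
\[
|T_j(\xi_0)-T_j(\xi_1)|\le2C_1r .
\]
The proof of the Arzel\`a--Ascoli theorem now shows that a subsequence of $T_j$ converges locally uniformly in $\B$ to a map $T$ with Lipschitz constant at most $4C_1^2$. Consequently $\varphi_j-\varphi_j(0)$ converges to a convex function $\varphi_\infty\in C^{1,1}(\B)$ with $D\varphi_\infty=T$. Put $\Theta=D^2\varphi_\infty$.

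\emph{Step 2: an upper bound for $\Theta$.} Let $\tau>0$, let $K\subset\B$ be a closed ball, and put $\varepsilon_j=\sup_K|T_j-T|$. For $\xi\in K$, a minimum point $p$ of $w_\xi+\frac\tau2|x-T(\xi)|^2$ on $M_j$ satisfies $|x(p)-T(\xi)|\le\varepsilon_j$, by comparison with $p_j(\xi)$. Let $K_j$ be the closed $\tau\varepsilon_j$-neighborhood of $K$. For large $j$, Lemma~\ref{lem:contact} shows that $\xi+\tau T(\xi)$ lies in the image of $\N_\tau\cap\Phi^{-1}(K_j)$ under $\Phi+\tau x$. By \eqref{eq:preimage},
\[
|(\mathrm{id}+\tau T)(K)|\le(\lambda_j+\tau)^n\big(|K_j|+C\delta_j\big)\to(1+\tau)^n|K| .
\]
The map $\mathrm{id}+\tau T$ is Lipschitz and injective, and $K$ is arbitrary. Hence
\begin{equation}\label{eq:upper}
\det(I+\tau\Theta)\le(1+\tau)^n\qquad\text{almost everywhere in }\B .
\end{equation}
Letting $\tau\to0$ along a sequence, we obtain $\tr\Theta\le n$.

\emph{Step 3: a lower bound for $\Theta$.} For $\xi\in\G_j$, let $(p,y)$ be its preimage in $\N_0$, and put $\Pi_j(\xi)=\Pi_p$ and $Q_j(\xi)=Q(p,y)$. Off $\G_j$, let $\Pi_j$ be a fixed projection of rank $n$.

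On $\N_0$ we have $Q\ge0$, $\tr Q\le n\lambda_j$ and $\det Q\ge f$. By \eqref{eq:full}, for each $s>0$ the subset of $\N_0$ where $|Q-I|>s$ has measure tending to zero. The same is true of its image under $\Phi$, by Lemma~\ref{lem:contact}. Thus $|Q_j-I|\to0$ in measure on $\B$.

If $Q=Q_j(\xi)$ is positive definite, we test the definition of $\varphi_j(\xi+v)$ at the point $\exp_p(Q^{-1}\Pi_pv)$ and get
\[
\varphi_j(\xi+v)\ge\varphi_j(\xi)+v\cdot x(p)+\tfrac12\,Q^{-1}\Pi_pv\cdot\Pi_pv+o(|v|^2).
\]
So for each $s>0$, the Alexandrov Hessian of $\varphi_j$ is at least $(1-s)\Pi_j$ outside a set of measure tending to zero. The distributional Hessian of a convex function dominates its Alexandrov Hessian. Passing to a subsequence along which $\Pi_j\rightharpoonup\overline\Pi$ in $L^2(\B)$, we conclude that $\Theta\ge\overline\Pi$.

\emph{Step 4: rigidity.} Since $\tr\overline\Pi=n\ge\tr\Theta$, we have $\Theta=\overline\Pi$. The eigenvalues $\theta_i$ of $\Theta$ therefore lie in $[0,1]$ and have sum $n$. On $[0,1]$ we have $1+\theta\ge2^\theta$, with equality only at the endpoints. By \eqref{eq:upper} with $\tau=1$,
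\[
2^n\ge\prod_i(1+\theta_i)\ge2^{\sum_i\theta_i}=2^n .
\]
Thus $\Theta$ is almost everywhere a projection of rank $n$. In particular $\Delta\varphi_\infty=n$, so the entries of $\Theta$ are harmonic. As $|\Theta|^2=n$, we get $0=\Delta|\Theta|^2=2|D\Theta|^2$. Hence $\Theta=\Pi_P$ for a fixed $n$-plane $P$. Since $|\Pi_j|^2=n$ as well, $\Pi_j\to\Pi_P$ strongly in $L^2(\B)$.

It remains to return to $M_j$. By \eqref{eq:full}, \eqref{eq:area} and \eqref{eq:preimage},
\[
\omega_4\int_{M_j}(1-|\nabla u|^2)_+^2\,|\Pi_p-\Pi_P|^2d\mu
=\int_\N|\Pi_p-\Pi_P|^2\le\int_\B|\Pi_j-\Pi_P|^2+C\delta_j\to0 .
\]
Together with \eqref{eq:distribution}, this shows that for every $t<1$,
\[
\limsup_{j\to\infty}\int_{M_j}|\Pi_p-\Pi_P|^2d\mu\le2n\omega_n(1-t^{n/2}).
\]
Letting $t\to1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $R=1$ and regard $M$ as immersed in $\R^{n+4}$. This does not change $\min_PE(P)$. Let the components of $M$ have volumes $a_i\omega_n$, with $a_1$ the largest. Proposition~\ref{prop:full}, applied to each component after scaling, gives
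\[
1+\delta\ge\sum_ia_i^{1-1/n}\ge a_1^{-1/n}.
\]
Thus $\delta\ge0$ and $a_1\ge(1+\delta)^{-n}$, and the largest component has deficit at most $(1+\delta)^n-1$. By Theorem~\ref{thm:flat}, there is $\delta_0(n)>0$ such that $\delta\le\delta_0$ implies $\min_PE(P)\le\varepsilon(n)$. In that case Theorem~\ref{thm:local} applies in $\R^N$. If $\delta>\delta_0$, we again use $\A(M,B)\le C(1+\delta)$.
\end{proof}

\section{Minimal surfaces and sharpness}\label{sec:surfaces}

\subsection{The Bonnesen--Chakerian inequality}

\begin{proof}[Proof of Theorem~\ref{thm:bonnesen}]
Normalize $R=1$, so that $L=2\pi(1+\delta)$ with $\delta\ge0$. If $\delta$ exceeds a fixed positive constant, then $L^2\le C(L^2-4\pi A)$. By \eqref{eq:diam}, any unit disk centered on $M$ then has the required property.

So let $\delta$ be small. Take $B$ as in the proof of Theorem~\ref{thm:local}, so that Proposition~\ref{prop:crude} holds with $\kappa\le C\delta$. The estimates below remain valid when $\delta$ is replaced by a slightly larger number, so we may treat $\delta$ as positive. By \eqref{eq:main}, some boundary point has $|x|\le2$, and hence $|x|\le C$ on $M$ by \eqref{eq:diam}. Therefore \eqref{eq:main} and \eqref{eq:c} give
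\begin{equation}\label{eq:bdry}
\int_{\partial M}\big(|x-\nu|^2+|z|^2\big)ds\le C\delta .
\end{equation}
It remains to prove that $d_{\mathcal H}(M,B)\le C\sqrt\delta$.

\emph{Step 1: one boundary curve carries almost all the length.} Let $\Gamma_i$ be the components of $\partial M$, and let $\ell_i$ be the lengths of their projections to $P$, with $\ell_1$ the largest. Let $F_i$ be the set of points about which $x'(\Gamma_i)$ has odd winding number. Then $|F_i|\le\ell_i^2/(4\pi)$. As in the proof of Lemma~\ref{lem:mod2}, $\one_{\widehat M}\equiv\sum_i\one_{F_i}$ modulo two, almost everywhere. Hence
\[
4\pi^2-C\delta\le4\pi|\widehat M|\le\sum_i\ell_i^2\le\ell_1L ,
\]
so that $L-\ell_1\le C\delta$. It follows that
\[
|\partial M\setminus\Gamma_1|\le C\delta,\qquad
\int_{\Gamma_1}\Big|\frac{dz}{ds}\Big|^2ds\le2(|\Gamma_1|-\ell_1)\le C\delta .
\]
Also $\frac d{ds}|x|^2=2(x-\nu)\cdot\frac{dx}{ds}$. Thus $z$ and $|x|^2$ oscillate by at most $C\sqrt\delta$ on $\Gamma_1$. By \eqref{eq:bdry},
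\begin{equation}\label{eq:gamma}
\big||x'|-1\big|+|z|\le C\sqrt\delta\qquad\text{on }\Gamma_1 .
\end{equation}

\emph{Step 2: $M$ lies near $B$.} Fix a unit vector $v$, and put $h=x\cdot v$ and $t_0=\max_{\Gamma_1}h$. Let $V(t)$ be the area of $\{h>t\}$ and $l(t)$ the length of $\{h=t\}$. Since $h$ is harmonic, for almost every $t>t_0$,
\[
\int_{\{h=t\}}|\nabla h|\,ds=\int_{\partial M\cap\{h>t\}}v\cdot\nu\,ds\le C\delta .
\]
For $t\ge t_0$, the coarea formula and the Cauchy--Schwarz inequality give
\[
\int_t^{t+\sqrt\delta}l(t')\,dt'\le\big(C\delta^{3/2}V(t)\big)^{1/2}.
\]
So there is $t'\in(t,t+\sqrt\delta)$, regular for $h$ and $h|_{\partial M}$, with $l(t')\le C\delta^{1/4}V(t)^{1/2}$.

We use this twice. Starting from $t_0$ we find $t_1$ with $l(t_1)\le C\delta^{1/4}$, and then $V(t_1)\le C\sqrt\delta$ by \eqref{eq:MS}. Starting from $t_1$ we find $t_2<t_0+2\sqrt\delta$ with $l(t_2)\le C\sqrt\delta$. Each component of $\{h\ge t_2\}$ has boundary length at most $C\sqrt\delta$. After rounding its corners, \eqref{eq:diam} bounds its diameter by $C\sqrt\delta$. It also meets $\{h=t_2\}$, because $M$ is connected. Thus $h\le t_0+C\sqrt\delta$ on $M$. Since $v$ is arbitrary and $B$ is convex, \eqref{eq:gamma} shows that $M$ lies within distance $C\sqrt\delta$ of $B$.

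\emph{Step 3: $B$ lies near $M$.} We have $\sum_{i\ge2}|F_i|\le C\delta^2$, and so $|F_1|\ge\pi-C\delta$. By \eqref{eq:gamma}, the winding number of $x'(\Gamma_1)$ is constant on the disk $\{|y|<1-C\sqrt\delta\}$ and vanishes for $|y|>1+C\sqrt\delta$. Hence $F_1$ contains this disk, and $x'(M)\supset\widehat M$ covers it up to a set of area $C\delta^2$. By Step 2, $|z|\le C\sqrt\delta$ on $M$. Therefore every point of $B$ is within distance $C\sqrt\delta$ of $M$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}[Holomorphic disks in $\R^4$]
For small $t>0$, consider the minimal disk
\[
M_t=\{(\zeta,t\zeta^2):|\zeta|\le1\}\subset\C^2 .
\]
Its boundary is one of the second order equality curves of \cite{FK}. Here $A=\pi(1+2t^2)$ and $L=2\pi\sqrt{1+4t^2}$, so $L^2-4\pi A=8\pi^2t^2$. The conormal is $\nu=(\zeta,2t\zeta^2)/\sqrt{1+4t^2}$, and for every center $x_0$ and every $R$,
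\[
\frac1L\int_{\partial M_t}|x-x_0-R\nu|^2ds\ge\frac{t^2}{1+4t^2}.
\]
The covariance matrix of $\partial M_t$ has eigenvalues $\frac12,\frac12,\frac{t^2}2,\frac{t^2}2$, so $d_{\mathcal H}(M_t,B)\ge t$ for every flat disk $B$. Thus both terms in Theorem~\ref{thm:bonnesen} have the order of the deficit.
\end{example}

\begin{example}[The exponents in Theorem~\ref{thm:main}]
Let $t\to0$. The ellipsoids in $\R^n$ with semiaxes $1+t,(1+t)^{-1},1,\dots,1$ have $\delta=O(t^2)$, while the first and last terms of \eqref{eq:A} are at least $ct^2$ for every ball of the same volume. The minimal graphs over the unit ball with boundary values $tx_1x_2$ have $\delta=O(t^2)$, while their tilt and height terms are at least $ct^2$ for every plane. Finally, let $\phi\ne0$ be smooth with compact support in the unit ball. For the graphs of $t\phi$, both $\delta$ and $\int|H|$ have order $t$. Hence no term of \eqref{eq:A} can be replaced by a smaller power of itself.
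\end{example}

\begin{example}[The truncations]
Adding a very small and very distant ball to a flat ball changes the deficit arbitrarily little. This shows that the truncations in \eqref{eq:A} are necessary, and that Theorem~\ref{thm:bonnesen} requires $M$ to be connected. For $n\ge3$, two such balls in $\R^n$ can be joined by a thin tube at negligible cost. Thus the Hausdorff estimate is special to surfaces.
\end{example}

\end{document}
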